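# The Grothendieck rings of the Khovanov–Sazdanovic categories and their bases of indecomposable objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flake, Laugwitz and Posur labelled the indecomposable objects of the cobordism categories $\mathrm{DCob}_\alpha$ and found the associated graded of the Grothendieck ring. We determine the ring itself, together with the class of every indecomposable object. In characteristic zero this gives all tensor product multiplicities, for every rational function $\alpha$. In characteristic $p$ it expresses them through the simple characters of symmetric groups, partition categories and Brauer categories. We also obtain a basis of the state spaces for polynomial $\alpha$, a problem left open by Khovanov, Ostrik and Kononov.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$, and let $\alpha=\sum\alpha_it^i\in k[[t]]$ be rational. Let $u_\alpha$ be the minimal polynomial of the linear recurrence satisfied by $(\alpha_i)$. The category $\mathrm{DCob}_\alpha$ of [KS] is the additive Karoubi envelope of the linearized category of oriented surfaces, modulo two relations:

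- a closed connected surface of genus $i$ equals $\alpha_i$;
- $u_\alpha(x)=0$, where $x$ is the cylinder with one handle.

We write $[n]$ for the object given by $n$ circles.

### 1.1 Previous results

Let $Z$ be the set of roots of $u_\alpha$, and let $\Gamma$ be the automorphism group of its splitting field over $k$. Put $\mathrm{Sym}^p=\bigoplus_nK_0(\mathrm{proj}\,kS_n)$. The main theorem of Flake–Laugwitz–Posur [FLP] is
$$\operatorname{gr}K_0(\mathrm{DCob}_\alpha)\cong\Big(\bigotimes_{z\in Z}\mathrm{Sym}^p\Big)^\Gamma .$$
It labels the indecomposables and gives the top-degree summands of their tensor products. It does not give the remaining summands, or the decomposition of $[n]$.

In characteristic zero, these finer questions are solved for Deligne's categories $\underline{\mathrm{Rep}}(S_T)$ [Ma1, CO, BV] and $\underline{\mathrm{Rep}}(O_\delta)$ [Ma2, CD, CH]. The first is the case $\alpha=T/(1-t)$.

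Khovanov–Ostrik–Kononov [KOK] factor $\mathrm{DCob}_\alpha$ according to the partial fractions of $\alpha$. They identify its quotient by negligible morphisms for constant $\alpha$, using $\mathfrak{osp}(1|2)$, and for linear $\alpha$, using the Brauer category. For polynomials of higher degree they propose a conjectural basis of the state spaces. Later work treats semisimple quotients [Me] and an exactness condition for abelian envelopes [FLP2]. I know of no determination of the tensor product multiplicities for general $\alpha$.

### 1.2 Notation

Partitions are $p$-regular when $p>0$. Let $D_\lambda$ be the simple $kS_n$-modules and $P_\lambda$ their projective covers. Let $\sigma_n$, for $n\geq 0$, label the sign representation.

Let $\Lambda$ be the ring of symmetric functions, $\hat\Lambda$ its completion, and $\mathcal G=\prod_nG_0(kS_n)$. Lifting projectives embeds $\mathrm{Sym}^p$ in $\Lambda$. Reduction modulo $p$ is a surjective ring map $\hat\Lambda\to\mathcal G$, and we use the same symbol for a function and its image. The pairing $\langle P,M\rangle=\dim\operatorname{Hom}(P,M)$ between $\mathrm{Sym}^p$ and $\mathcal G$ agrees with the Hall inner product.

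Fix homogeneous lifts $d_\lambda\in\Lambda$ of $[D_\lambda]$. For $p=0$ we have $P_\lambda=d_\lambda=s_\lambda$. Square brackets denote plethysm. Put
$$H=\sum_{i\ge0}h_i,\qquad H_+=H-1,\qquad w_j=\sum_{i\ge0}e_ie_{i+j},$$
$$b_j=w_j-w_{j+2},\qquad \ell_j=H^2(w_j-w_{j+1}).$$

Let $\mathrm{par}^T_\lambda,\ \mathrm{br}^\delta_\lambda\in\mathcal G$ be the characters of the simple modules of the partition and Brauer categories (see §2). Their degree $N$ parts are the simple modules of the partition and Brauer algebras on $N$ strands, restricted to $S_N$.

### 1.3 The main theorem

Over $\bar k$, write $\alpha=\sum_{z\in Z}\alpha^{(z)}$ in partial fractions. Let $m$ be the multiplicity of $z$ in $u_\alpha$. If $z\neq0$, then $\alpha^{(z)}$ has denominator $(1-zt)^m$. If $z=0$, it is a polynomial of degree $m-1$. Define $\chi^z_\lambda\in\mathcal G$ as follows.

| Type | Root | $\chi^z_\lambda$ |
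|---|---|---|
| I | $z\ne0$, $m=1$, $\alpha^{(z)}=b/(1-zt)$ | $\mathrm{par}^{bz}_\lambda$ |
| II | $z\ne0$, $m\ge2$ | $d_\lambda[H_+]\cdot H[mH_+]$ |
| III | $z=0$, $m\ge3$ | $d_\lambda\cdot H[mh_1+(m-1)h_2+\dots+h_m]$ |
| IV | $z=0$, $m=2$, $\alpha^{(0)}=a+bt$ | $H^2\cdot\mathrm{br}^{b-2}_\lambda$ |
| V | $z=0$, $m=1$ | $H^2\cdot\mathrm{br}^{-2}_\lambda$, unless $\lambda=\sigma_r$ for some $r$ |

For the exceptional labels in type V, put $n=r$ if $r+1\ne0$ in $k$, and $n=r-1$ otherwise. We show in §6 that there is a unique expansion $\mathrm{br}^{-2}_{\sigma_n}=\sum_{j\ge n}a_{nj}b_j$ with integer coefficients. Define
$$\chi^0_{\sigma_r}=\sum_{j\ge n}a_{nj}\sum_{\substack{i\in\{j,j+1\}\\ \binom{i+1}2=\binom{r+1}2\text{ in }k}}\ell_i .\tag{1}$$
For $p=0$ this reads $\chi^0_{(1^r)}=\ell_r$.

Each $\chi^z_\lambda$ is $[D_\lambda]$ plus terms of higher degree; for (1) this follows from §6. Inverting finite unitriangular matrices therefore gives unique elements $\xi^z_\lambda\in\mathrm{Sym}^p$ with
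$$\langle\xi^z_\lambda,\chi^z_\mu\rangle=\delta_{\lambda\mu}.$$

**Theorem A.** *For every field $k$ and every rational $\alpha$ there is a ring isomorphism*
$$K_0(\mathrm{DCob}_\alpha)\cong\Big(\bigotimes_{z\in Z}\mathrm{Sym}^p\Big)^\Gamma$$
*which sends the indecomposable object labelled by a $\Gamma$-orbit $O$ of tuples of partitions to*
$$\sum_{(\lambda_z)\in O}\ \bigotimes_{z\in Z}\xi^z_{\lambda_z}.$$

Since $\xi^z_\lambda$ is $P_\lambda$ plus lower terms, taking leading terms recovers the theorem of [FLP].

**Corollary B.** *Suppose $u_\alpha=(t-z)^m$ with $z\in k$. The multiplicity of the indecomposable $X_\nu$ in $X_\lambda\otimes X_\mu$ is $\langle\xi^z_\lambda\xi^z_\mu,\chi^z_\nu\rangle$. In types II and III it equals $\langle P_\lambda[\mathbb X]P_\mu[\mathbb Y],F_\nu\rangle$, where $\mathbb X,\mathbb Y$ are two alphabets and*
$$F_\nu=d_\nu[\mathbb X+\mathbb Y+\mathbb X\mathbb Y]\cdot H[m\mathbb X\mathbb Y]\qquad\text{(type II)},$$
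$$F_\nu=d_\nu[\mathbb X+\mathbb Y]\cdot H\Big[\sum_{i,j\ge1,\ i+j\le m}(m+1-i-j)\,h_i[\mathbb X]h_j[\mathbb Y]\Big]\qquad\text{(type III)}.$$

For example, when $p=0$,
$$X_{(1)}^{\otimes2}\cong X_{(2)}\oplus X_{(1,1)}\oplus\begin{cases}X_{(1)}\oplus\mathbf 1^{\oplus m}&\text{in type II},\\ \mathbf 1^{\oplus(m-1)}&\text{in type III}.\end{cases}$$
The associated graded ring sees only the first two summands.

The *state space* of $n$ circles is $\operatorname{Hom}([0],[n])$ modulo the radical of the gluing form. The next result answers the basis question of [KOK, §7].

**Corollary C.** *Let $\alpha$ be a polynomial of degree $d\ge2$ over any field. The state space of $n$ circles has a basis consisting of the surfaces without closed components in which every component satisfies*
$$\text{genus}+\text{number of boundary circles}\le d+1 .$$

**What is new.** Removing "gr" from the abstract isomorphism is easy, by an argument familiar from triangular categories [SS1, BV]. The new content is the basis in types II, III and V.

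Type I is Deligne's category, and type IV follows quickly from a construction in [KOK]. For $p=0$, the exceptional labels in type V can also be read off from [KOK, §5] and [FLP, §9].

For $p=0$ all the inputs $\mathrm{par}$ and $\mathrm{br}$ are known, so the answer is complete. For $p>0$ we do not compute the modular characters of symmetric groups, partition algebras or Brauer algebras. The theorem reduces the problem to them.

## 2. Reduction to characters of simple modules

The *level* of an indecomposable object is the least $n$ such that it is a summand of $[n]$. We use four known facts.

**(F1)** [FLP, §§4, 7] The subalgebra $R_n=(k[x]/u_\alpha)^{\otimes n}\rtimes S_n$ of $\operatorname{End}([n])$ maps isomorphically onto the quotient by morphisms factoring through lower levels. For a primitive idempotent $e\in R_n$, the object $([n],e)$ has exactly one indecomposable summand of level $n$. This gives a bijection between indecomposable projective $R_n$-modules and indecomposables of level $n$.

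**(F2)** [FLP, §8] Extension of scalars identifies $\bigoplus_nK_0(\mathrm{proj}\,R_n)$ with $(\bigotimes_z\mathrm{Sym}^p)^\Gamma$. The indecomposable projectives go to the orbit sums of the $\bigotimes_zP_{\lambda_z}$.

**(F3)** [KOK, §2.4; FLP, §§5, 7] Over $\bar k$ there is a symmetric monoidal equivalence $\mathrm{DCob}_\alpha\simeq\boxtimes_z\mathrm{DCob}_{\alpha^{(z)}}$. It sends the generalized $z$-eigensummand of $[1]$ to the generator of the factor $z$. The indecomposables on the right are the external products of indecomposables.

**(F4)** [FLP, §5] Non-isomorphic indecomposables have no common nonzero summand after extension of scalars.

For the moment let $k=\bar k$ and $u_\alpha=(t-z)^m$. A *module* is a linear functor $M$ from $\mathrm{DCob}_\alpha$ to finite-dimensional vector spaces. Its character is
$$\operatorname{ch}M=\sum_n[M([n])]\in\mathcal G.$$
The simple modules are $L_\lambda=\operatorname{Hom}(X_\lambda,-)/\mathrm{rad}$. The multiplicity of $X_\lambda$ in an object $Y$ is $\dim L_\lambda(Y)$.

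Let $D$ be a simple $kS_n$-module. We say that $M$ has *lowest weight* $D$ if $M([i])=0$ for $i<n$ and $M([n])\cong D$. By (F1), $L_\lambda$ is the unique simple module of lowest weight $D_\lambda$. The same holds for the partition and Brauer categories, with $kS_n$ in place of $R_n$. This fixes the meaning of $\mathrm{par}$ and $\mathrm{br}$.

**Theorem D.** *If $k=\bar k$ and $u_\alpha=(t-z)^m$, then $\operatorname{ch}L_\lambda=\chi^z_\lambda$.*

In type I this is the equivalence $\mathrm{DCob}_{b/(1-zt)}\simeq\underline{\mathrm{Rep}}(S_{bz})$ of [KS, KOK]. The other types are proved in §§3–6.

*Proof of Theorem A from Theorem D.* The inclusions $R_n\subset\operatorname{End}([n])$ respect tensor products. They therefore define a monoidal functor
$$J:\bigoplus_n\mathrm{proj}\,R_n\to\mathrm{DCob}_\alpha,$$
which commutes with extension of scalars. By (F1), $K_0(J)$ is unitriangular, so it is a ring isomorphism. Its inverse, followed by (F2), is the isomorphism in the theorem.

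Suppose $k=\bar k$ and there is one root $z$. For an idempotent $e\in kS_n$ we have $L_\lambda(([n],e))=eL_\lambda([n])$. Hence, by Theorem D,
$$K_0(J)(P)=\sum_\lambda\langle P,\chi^z_\lambda\rangle[X_\lambda]\qquad\text{for }P\in\mathrm{Sym}^p .$$
Thus $K_0(J)(\xi^z_\lambda)=[X_\lambda]$. By (F3), the theorem follows for all $\alpha$ over $\bar k$.

Now let $k$ be arbitrary, and let $X$ be indecomposable of level $n$, with label $O$. By (F1) and (F2),
$$X_{\bar k}\cong\bigoplus_{(\lambda_z)\in O}X_{(\lambda_z)}\oplus Y,$$
where all summands of $Y$ have level less than $n$. An indecomposable summand of $Y$ would occur in some $[i]_{\bar k}$ with $i<n$. It would then occur in $X'_{\bar k}$ for an indecomposable $X'\not\cong X$, contrary to (F4). So $Y=0$. ∎

## 3. Diagrams

In §§3–6 we assume $k=\bar k$ and $u_\alpha=(t-z)^m$. We index circles by arbitrary finite sets. Let $\eta,\varepsilon,\Delta$ be the unit, counit and comultiplication. Put
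$$y=x-z,\qquad\beta=\varepsilon y^{m-1}\eta .$$
Minimality of $u_\alpha$ gives $\beta\ne0$.

By [KS, Theorem 1], $\operatorname{Hom}(S,S')$ has a basis of *diagrams*. A diagram is a set partition of $S\sqcup S'$ whose blocks carry labels $i\in\{0,\dots,m-1\}$. The label $i$ stands for $y^i$. We write $f^*$ for the reflection of $f$.

A diagram $f:[n]\to S$ is *upward* if:

- every block meets $S$;
- every block contains at most one point of $[n]$;
- every block containing a point of $[n]$ has label $0$.

The blocks containing a point of $[n]$ are the *through blocks*. The others are *free*. A free block has *shape* $(i,l)$ if it has label $i$ and $l$ points. A *disc* is a free block of shape $(0,1)$.

**Lemma 1.** *Let $M$ have lowest weight $D=M([n])$.*

*(a) The submodule generated by $D$ is spanned by the vectors $fv$, with $f$ upward and $v\in D$.*

*(b) If $M$ is simple and $w\in M(S)$ satisfies $g^*w=0$ for every upward $g:[n]\to S$, then $w=0$.*

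*Proof.* The operators $y_1,\dots,y_n$ generate a nilpotent ideal of $R_n$, so they kill the simple module $D$. A diagram $f:[n]\to S$ that is not upward either factors through a smaller set or has the form $f'y_i$. In both cases $f$ and $f^*$ act as zero on $M$. This proves (a). For (b), a nonzero $w$ generates $M$, so some diagram sends it to a nonzero vector of $D$. ∎

Part (a) holds in the same way for the Brauer category.

For upward $f,g:[n]\to S$, form the bipartite *gluing graph*. Its vertices are the blocks of $f$ and of $g$. Each point of $S$ gives an edge joining the two blocks that contain it. A component is *open* if it contains a through block, and *closed* otherwise.

In $g^*f$, a component with label sum $i$ and first Betti number $b$ carries $y^ix^b$. Define its *weight* to be $i$ if $z\neq0$, and $i+b$ if $z=0$. The proof of Lemma 1 and the relation $y^m=0$ give the following rule.

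**(R)** *Suppose $g^*f$ acts nontrivially on $D$. Then each closed component has weight at most $m-1$. Each open component has weight $0$, and contains exactly one through block of $f$ and exactly one of $g$.*

For $a\in\operatorname{Hom}(\emptyset,K)$ and $w\in M(S)$, write $a\cdot w=(a\otimes\mathrm{id})w\in M(K\sqcup S)$. These multiplication operators commute with each other.

## 4. Types II and III

In type II, call every upward diagram *admissible*.

In type III, call a free block *small* if its shape satisfies $i+l\le m$. Call an upward diagram *admissible* if all its free blocks are small and each through block has exactly one point in $S$.

The group $S_n$ acts freely on the set $\mathrm{Adm}(n,S)$ of admissible diagrams. Put $n=|\lambda|$, $D=D_\lambda$ and $L=L_\lambda$.

**Proposition 2.** *The action map $k[\mathrm{Adm}(n,S)]\otimes_{kS_n}D\to L(S)$ is bijective.*

### 4.1 Injectivity

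For a free block of shape $(i,l)$ in an admissible diagram, put
$$i^\dagger=m-1-i\quad\text{in type II},\qquad i^\dagger=m-l-i\quad\text{in type III}.$$
Give this block degree $i-i^\dagger$, and give through blocks degree $0$. Let $\deg f$ be the sum of the degrees of the blocks. Replacing each free label $i$ by $i^\dagger$ defines an involution $f\mapsto f^\dagger$ of $\mathrm{Adm}(n,S)$, with $\deg f^\dagger=-\deg f$.

**Lemma 3.** *Let $f,g$ be admissible. If $g^*f$ acts nontrivially on $D$, then $\deg f+\deg g\le0$, with equality only if $g\in f^\dagger S_n$. Moreover, $(f^\dagger)^*f$ acts on $D$ by a nonzero scalar.*

*Proof.* Consider a component with $r$ free blocks and weight $w$, and apply (R). A closed component has $r\ge2$.

In type II, a closed component has total degree
$$2w-r(m-1)\le(2-r)(m-1).$$
An open component has total degree $-r(m-1)$.

In type III, a free block has degree $2i+l-m$. A closed component with $E$ edges has $w=\sum i+E-r+1$ and $\sum l=2E$. Its total degree is therefore
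$$2(w-1)-r(m-2)\le(2-r)(m-2).$$
An open component is a tree with all labels zero, and its two through blocks are leaves. So its free blocks have $\sum l=2r$, and its total degree is $-r(m-2)$.

In both types every component has degree at most $0$. Equality forces $r=0$ for open components, and $r=2$, $w=m-1$ for closed ones. If this holds for all components, then $g\in f^\dagger S_n$.

Now take $g=f^\dagger$. In type II, a block with $l$ points in $S$ contributes $z^{l-1}\beta$ if it is free, and $z^{l-1}$ otherwise. In type III the contributions are $\beta$ and $1$. ∎

Suppose $\sum_ffv_f=0$ in $L(S)$, where $f$ runs over representatives of the $S_n$-orbits and some $v_f\in D$ is nonzero. Choose $f_0$ of least degree with $v_{f_0}\ne0$, and apply $(f_0^\dagger)^*$. By Lemma 3 the result is a nonzero multiple of $v_{f_0}$, a contradiction.

This proves injectivity. In type II, surjectivity is Lemma 1(a).

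### 4.2 Surjectivity in type III

Define endomorphisms of $[1]$ by
$$\rho=\beta^{-1}y^{m-1}\eta\varepsilon,\qquad\pi=\mathrm{id}-\rho .$$
Write $\pi_K$ and $\rho_K$ for these operators applied at all points of $K\subset S$. Thus $\pi_K=\sum_{I\subset K}(-1)^{|I|}\rho_I$.

Up to a scalar, $\rho_If$ is obtained from $f$ by removing the points of $I$ from their blocks and making them singletons with label $m-1$. If a through block loses all its points in $S$, the result kills $D$. Otherwise it is a multiple of an upward diagram, and (R) applies. Since $\varepsilon\pi=0$,
$$g^*\pi_K=0\quad\text{if $g$ has a disc at a point of }K.\tag{2}$$

**Lemma 4.** *If $f:[n]\to S$ is upward with no free blocks, and $|S|>n$, then $\pi_Sf$ kills $D\subset L$.*

*Proof.* By Lemma 1(b) and (2), it suffices to show that $g^*\rho_If$ kills $D$ for every $I\subset S$ and every upward $g$ without discs. Suppose it does not.

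Let $Q$ be a block of $g$ that meets $I$, and let $j$ be its label. Its component has positive weight, so it is closed. Hence $Q$ is free and meets no through block of $\rho_If$, which gives $Q\subset I$. The bound $j+|Q|(m-1)\le m-1$ then makes $Q$ a disc. So $I=\emptyset$.

Every component is now open. It is therefore a tree with zero labels that contains exactly one block of $f$. So each block of $g$ has label $0$ and exactly one point in $S$. Since $|S|>n$, one of these blocks is a disc, a contradiction. ∎

Call a diagram $t:\emptyset\to K$ *tiny* if the shapes $(j,l)$ of all its blocks satisfy $j+l\le m-1$.

Call $a\in\operatorname{Hom}(\emptyset,K)$ *good* if it has the following property. For $v\in D$ and upward $g:[n]\to[n]\sqcup K$, we have $g^*(a\cdot v)=0$ unless $g=\tau\otimes t$ with $\tau\in S_n$ and $t$ tiny.

**Lemma 5.** *The following elements are good:*

*(a) any diagram $a:\emptyset\to K$ whose labels are all positive;*

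*(b) $\pi_Ka$, where $a$ is the single block $K$ with label $0$, and $|K|>m$.*

*Proof.* We begin with an observation about gluing $g$ to a diagram $\mathrm{id}_{[n]}\otimes a'$. Suppose that all blocks of $g$ meeting $K$ lie in closed components. Then these blocks are free and contained in $K$. The $n$ through blocks of $g$ must occupy the remaining $n$ points. So $g=\tau\otimes t$ for some diagram $t:\emptyset\to K$.

(a) Suppose $g^*(a\cdot v)\ne0$. Components meeting $K$ have positive weight, so they are closed, and $g=\tau\otimes t$. Suppose a block of $t$ has shape $(j,l)$ and meets $r$ blocks of $a$. Those blocks contribute at least $r$ to the label sum, and the $l$ edges give $l-r$ independent cycles. The component thus has weight at least $j+l$. Hence $j+l\le m-1$.

(b) Suppose $g^*(\pi_Ka\cdot v)\ne0$. By (2), $g$ has no disc in $K$. Choose $I\subset K$ with $g^*(\rho_Ia\cdot v)\ne0$. We claim that the block $K\setminus I$ of $\rho_I a$ is nonempty, lies in a closed component, and meets every block of $g$ that meets $K$.

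First let $I\neq\emptyset$. Any block $Q$ of $g$ that meets $I$ lies in a closed component, so it is free and contained in $K$. The weight bound forces its label to be $0$ and $|Q\cap I|=1$. Since $Q$ is not a disc, it meets $K\setminus I$. This proves the claim in this case.

Next let $I=\emptyset$, and suppose that $a$ lies in an open component. That component is a tree with zero labels, so $a$ is adjacent to $|K|\ge3$ distinct blocks of $g$. By (R), at most one of these is a through block, and at most one meets the subset $[n]$ of $[n]\sqcup K$. A remaining one is a disc. This contradiction completes the proof of the claim.

By the observation, $g=\tau\otimes t$. Let $Q$ run over the blocks of $t$, with labels $j_Q$. Computing the weight of the component of $K\setminus I$ gives
$$m-1\ \ge\ \sum_Q\big(j_Q+|Q\setminus I|-1+(m-1)|Q\cap I|\big)\ \ge\ \sum_Q\big(j_Q+|Q|-1\big).$$
Every term of the last sum is positive, because $t$ has no discs. There are at least two terms, because $|K|>m$. So each term is at most $m-2$, and $t$ is tiny. ∎

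**Lemma 6.** *If $a$ is good, there is a combination $a'$ of diagrams with only small blocks such that $a\cdot v=a'\cdot v$ in $L$ for all $v\in D$.*

*Proof.* The involution $\dagger$ matches the tiny diagrams on $K$ with the diagrams whose blocks are all small and positively labelled. By Lemma 3 for $n=0$, the pairing matrix between these two sets is triangular with nonzero diagonal. So some combination $a'$ of the latter diagrams satisfies $t^*a'=t^*a$ for all tiny $t$.

By Lemma 5(a), $a-a'$ is good. For $g=\tau\otimes t$ with $t$ tiny,
$$g^*\big((a-a')\cdot v\big)=\big(t^*(a-a')\big)\,\tau^{-1}v=0 .$$
Now apply Lemma 1(b). ∎

Let $F(S)\subset L(S)$ be the image of the map in Proposition 2. We prove $F(S)=L(S)$ by induction on $|S|$. This is clear for $|S|\le n$.

Let $|S|>n$. If $a$ is a small block on $K\subset S$, then by induction
$$a\cdot L(S\setminus K)\subset F(S).\tag{3}$$
The singleton with label $m-1$ is small. Therefore
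$$\pi_Kw\equiv w\pmod{F(S)}\qquad\text{for all }w\in L(S)\text{ and }K\subset S.\tag{4}$$

Consider a spanning vector $fv$ of $L(S)$. If $f$ has no free block, then $fv\in F(S)$ by Lemma 4 and (4).

Otherwise $fv=a\cdot w$, where $a$ is a single block on some $K$, and $w\in L(S\setminus K)=F(S\setminus K)$. If $|S\setminus K|>n$, each admissible term of $w$ has a small free block. We commute that block past $a$ and apply (3). If $a$ is small, (3) applies directly.

It remains to treat the case where $w\in D$ and $a$ is not small. If $a$ has positive label, use Lemmas 5(a) and 6. If it has label $0$, then $|K|>m$, and we use (4) with Lemmas 5(b) and 6. This proves Proposition 2. ∎

### 4.3 Characters

In type III, an admissible diagram is an injection $[n]\to S$ together with a labelled set partition of the complement. A block of size $l\le m$ has $m+1-l$ possible labels. This gives row III of the table.

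In type II, an admissible diagram is a surjection from a subset $S'\subset S$ onto $[n]$, together with a set partition of $S\setminus S'$ with $m$ possible labels per block. The labelled set partitions contribute $H[mH_+]$.

The functor $D\mapsto k[\mathrm{Surj}(S',[n])]\otimes_{kS_n}D$ is exact and defined over $\mathbb Z$, because $S_n$ acts freely on surjections. It therefore commutes with reduction modulo $p$ on Grothendieck groups. In characteristic zero it induces $f\mapsto f[H_+]$. So this plethysm descends to $\mathcal G$, and we obtain row II.

## 5. Type IV, and type V away from the sign representations

Now $z=0$ and $\alpha=\alpha_0+\alpha_1t$, where $\alpha_1=0$ in type V. Put $\delta=\alpha_1-2$. Let $U$ be the generator of $\underline{\mathrm{Rep}}(O_\delta)$, with cap $q$ and cup $q^*$.

Following [KOK, §§2.2, 7.1], consider
$$A=\mathbf 1\oplus U\oplus\mathbf 1,$$
with $\eta$ and $\omega$ the inclusions of the two outer summands. The unit is $\eta$. The product on $U\otimes U$ is $\omega q$, and $\omega$ annihilates $U$ and itself. Put $\varepsilon\eta=\alpha_0$, $\varepsilon\omega=1$ and $\varepsilon|_U=0$.

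This is a commutative Frobenius algebra, and
$$\gamma:=\Delta\eta=q^*+\eta\otimes\omega+\omega\otimes\eta-\alpha_0\,\omega\otimes\omega,$$
$$\Delta|_U=\mathrm{id}_U\otimes\omega+\omega\otimes\mathrm{id}_U,\qquad\Delta\omega=\omega\otimes\omega.\tag{5}$$
Its handle operator is multiplication by $(\delta+2)\omega=\alpha_1\omega$. So $A$ defines a symmetric monoidal functor $\Phi:\mathrm{DCob}_\alpha\to\underline{\mathrm{Rep}}(O_\delta)$.

Let $B_\lambda$ be the simple Brauer module of lowest weight $D=D_\lambda$, with $n=|\lambda|$. Put $T_\lambda=B_\lambda\circ\Phi$. Then
$$T_\lambda(S)=\bigoplus_{S=S_1\sqcup S_2\sqcup S_3}B_\lambda(S_2).$$
So $T_\lambda$ has lowest weight $D$ and character $H^2\,\mathrm{br}^\delta_\lambda$.

The dual of a module is $M^\vee(Y)=M(Y^*)^*$. On it, a diagram $f$ acts by the transpose of the action of $f^*$. Simple $kS_n$-modules are self-dual, so $B_\lambda^\vee\cong B_\lambda$. Monoidal functors preserve duals, so $T_\lambda^\vee\cong T_\lambda$.

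**Lemma 7.** *A self-dual module that has lowest weight $D$ and is generated by $D$ is simple.*

*Proof.* A proper submodule $N\subset M$ has $N([n])=0$. Its annihilator in $M^\vee$ is a submodule containing $M^\vee([n])$, so it is all of $M^\vee$. Thus $N=0$. ∎

**Lemma 8.** *Let $N\subset T_\lambda$ be the submodule generated by $D$.*

*(a) In type IV, and in type V with $\lambda\ne\sigma_n$, we have $N=T_\lambda$.*

*(b) In type V with $\lambda=\sigma_n$, the quotient $T_\lambda/N$ has lowest weight $D_{\sigma_{n+1}}$ and is generated by it.*

*Proof.* By Lemma 1(a) for $B_\lambda$, the module $T_\lambda$ is spanned by products of copies of $\eta$, $q^*$ and $\omega$ applied to $D$. The formula for $\gamma$ lets us use $\gamma$ in place of $q^*$. The morphisms $\eta$ and $\gamma$ come from cobordisms, and $\Delta\omega=\omega\otimes\omega$. Hence $T_\lambda$ is generated by $D$ and $\omega\cdot D$.

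In type IV, $\omega=\alpha_1^{-1}x\eta$ also comes from a cobordism. So $N=T_\lambda$.

In type V, parity gives $B_\lambda([n+1])=0$. So $T_\lambda([n+1])$ is the direct sum of two copies of $\operatorname{Ind}_{S_n}^{S_{n+1}}D$, generated by $\eta\cdot D$ and $\omega\cdot D$.

An upward diagram $[n]\to[n+1]$ either adds a disc or splits a strand. By (5), $N([n+1])$ is therefore generated over $S_{n+1}$ by $\eta\cdot D$ and $(1+\tau)(\omega\cdot D)$, where $\tau=(n,n+1)$. For $n=0$ the second family is absent.

Thus $\tau$ acts by $-1$ on the image of $\omega\cdot D$ in $T_\lambda/N$. This image is $S_n$-stable, so every transposition $(i,n+1)$ acts on it by $-1$. These transpositions generate $S_{n+1}$, which therefore acts on the image by the sign character.

If $D$ is not the sign representation, the image must be zero. This proves (a). If $D$ is the sign representation, the nonzero map $\operatorname{Ind}D\to\mathrm{sgn}$ kills the relations, so the image is one-dimensional. This proves (b). ∎

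Lemmas 7 and 8(a) give $T_\lambda=L_\lambda$ in the cases of (a). This proves row IV and the non-exceptional part of row V.

## 6. The sign representations in type V

Rescaling $\varepsilon$ and $\Delta$ by inverse scalars changes the constant $\alpha$ and fixes the permutations. So we may assume $\alpha=1$. Write $B_n,T_n,L_n$ for the modules with label $\sigma_n$. We separate the constituents of $T_n$ using an integral form of the Casimir element of $\mathfrak{osp}(1|2)$.

### 6.1 An integral model

Realize $U$ as the purely odd lattice $\mathbb Z\theta_1\oplus\mathbb Z\theta_2$, with the symplectic form $q(\theta_1,\theta_2)=1$. With the super sign rule, $W(S)=U^{\otimes S}$ is a module for the Brauer category over $\mathbb Z$, with $\delta=-2$.

For $j\geq0$, let $W_j$ be the summand spanned by monomials in which the number of $\theta_1$'s exceeds the number of $\theta_2$'s by $j$. It has character $w_j$ and lowest weight the sign representation of $S_j$.

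On $U\otimes U$, the crossing equals $-\mathrm{id}-q^*q$. So transpositions act by $-1$ on the lowest weight of every simple subquotient of $W_j\otimes k$. Therefore $w_j$ is $\operatorname{ch}B_j$ plus an integer combination of the $\operatorname{ch}B_i$ with $i>j$.

Composition multiplicities make sense here degree by degree. For any $N$, a module has a finite filtration whose factors are simple or vanish in degrees at most $N$.

Inverting the unitriangular relation above, and using $w_j=\sum_{i\ge0}b_{j+2i}$, gives an expansion
$$\operatorname{ch}B_n=\sum_{j\ge n}a_{nj}b_j.$$
It is unique because $b_j$ has lowest term $e_j$.

In characteristic zero, $\operatorname{ch}B_j=b_j$. Indeed, Brauer diagrams give all $SL_2$-maps between tensor powers of $U$, by the first fundamental theorem of invariant theory. So the multiplicity spaces of the $(j+1)$-dimensional irreducible representation form a simple module, and its character is $w_j-w_{j+2}$.

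### 6.2 The Casimir element

In this model $A$ is the exterior algebra on $\theta_1,\theta_2$, with $\varepsilon(1)=\varepsilon(\theta_1\theta_2)=1$. We have $(W\circ\Phi)(S)=A^{\otimes S}$.

Put $\pi=\mathrm{id}-\eta\varepsilon$. Let $s_{ij}$ be the crossing at the points $i,j$, and let $c_{ij}$ be $\gamma\gamma^*$ at those points. Define an integral combination of cobordisms by
$$C_S=\sum_{\{i,j\}\subset S}\pi_i\pi_j(s_{ij}-c_{ij})\pi_i\pi_j-\sum_{i\in S}\pi_i .$$
Note that $C_S^*=C_S$.

**Lemma 9.** *The operators $C_S$ define an endomorphism $C$ of the module $S\mapsto A^{\otimes S}$ over $\mathbb Z$. They therefore define an endomorphism of every subquotient of its base change to $k$, including $T_n$.*

*Proof.* It suffices to work over $\mathbb Q$. Consider the five superderivations
$$\theta_1\partial_2,\quad\theta_2\partial_1,\quad\theta_1\partial_1-\theta_2\partial_2,\quad(1-\theta_1\theta_2)\partial_1,\quad(1-\theta_1\theta_2)\partial_2 .$$
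They kill $1$ and take values in $V=\ker\varepsilon$. So they preserve the Frobenius structure, and every cobordism commutes with their action.

The space $V$ has dimension $(1|2)$ and carries the nondegenerate form $\varepsilon(vv')$. The five derivations are linearly independent on $V$, so they span $\mathfrak{osp}(V)$.

The suitably normalized quadratic Casimir of $\mathfrak{osp}(V)$ acts on $V^{\otimes N}$ by the standard formula
$$\sum_{i<j}(s_{ij}-c^V_{ij})+\frac{N(\operatorname{sdim}V-1)}2,$$
where $c^V$ is the cup-cap of $V$. Here $\operatorname{sdim}V=-1$, and $\pi$ is the orthogonal projection of $A=\mathbb Q\oplus V$ onto $V$. So the Casimir acts on $A^{\otimes S}$ as $C_S$, which therefore commutes with all cobordisms.

Finally, $C$ preserves every submodule, because each $C_S$ is itself a combination of cobordisms. ∎

Modulo diagrams that factor through smaller sets, $C_{[r]}\equiv\sum_{i<j}s_{ij}-r$. So on a lowest weight $D_{\sigma_r}$ it acts by
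$$\zeta_r=-\binom{r+1}2 .$$

**Lemma 10.** *If $n+1\ne0$ in $k$, then $T_n\cong L_n\oplus L_{n+1}$. The summands are the eigenspaces of $C$ for $\zeta_n$ and $\zeta_{n+1}$.*

*Proof.* By Lemmas 8(b) and 9, $C$ acts on $N$ by $\zeta_n$ and on $T_n/N$ by $\zeta_{n+1}$. These scalars differ by $n+1$. So $T_n\cong N\oplus T_n/N$ is the eigenspace decomposition. Since $T_n$ is self-dual and $C_S^*=C_S$, both eigenspaces are self-dual. They are simple by Lemma 7. ∎

### 6.3 Proof of (1)

Suppose first that $p=0$. Lemma 10 gives
$$\operatorname{ch}L_n+\operatorname{ch}L_{n+1}=H^2b_n=\ell_n+\ell_{n+1}\qquad\text{for all }n .$$
Both $\operatorname{ch}L_n$ and $\ell_n$ vanish in degrees below $n$. Hence $\operatorname{ch}L_n=\ell_n$.

It follows that in characteristic zero the composition factors of $W_j\circ\Phi$ are the $L_i$ with $i\ge j$, each occurring once. On $L_i$ the operator $C$ acts by $\zeta_i$.

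Now let $p>0$ and fix $r$. For a subquotient $M$ of $W\otimes k$, let $E(M)\in\mathcal G$ be the character of the generalized $\zeta_r$-eigenspace of $C$ on $M\circ\Phi$. The function $E$ is additive on short exact sequences. The characters $\operatorname{ch}B_i$ are unitriangular, so in each degree $E(M)$ depends linearly on $\operatorname{ch}M$.

On the lattice $(W_j\circ\Phi)([N])\otimes\mathbb Z_{(p)}$, the operator $C$ has integer eigenvalues. Group the linear factors of its characteristic polynomial by residue class modulo $p$. The resulting factors are pairwise comaximal in $\mathbb Z_{(p)}[t]$. So the lattice is a direct sum of $S_N$-stable sublattices, whose reductions are the generalized eigenspaces modulo $p$.

Computing the characters of these sublattices in characteristic zero gives
$$E(W_j\otimes k)=\sum_{i\ge j,\ \zeta_i\equiv\zeta_r\ (\mathrm{mod}\ p)}\ell_i .$$
Since $\operatorname{ch}B_n=\sum_ja_{nj}(w_j-w_{j+2})$, linearity shows that $E(B_n)$ is the right side of (1).

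For the $n$ chosen in (1), we have $n+1\ne0$ in $k$ and $r\in\{n,n+1\}$. So $E(B_n)=\operatorname{ch}L_r$ by Lemma 10. This completes the proof of Theorem D, and hence of Theorem A. ∎

**Remark.** Let $Y_\mu$ be the indecomposables of $\underline{\mathrm{Rep}}(O_\delta)$. The multiplicity of $Y_\mu$ in $\Phi X_\lambda$ is $\dim T_\mu(X_\lambda)$, which is the composition multiplicity of $L_\lambda$ in $T_\mu$. So $\Phi X_\lambda\cong Y_\lambda$ in type IV. In type V with $p=0$ the same holds, with the exception that
$$\Phi X_{(1^r)}\cong Y_{(1^r)}\oplus Y_{(1^{r-1})}\qquad\text{for }r\ge1 .$$

## 7. Proofs of the corollaries

*Proof of Corollary B.* The first formula is immediate from Theorem A.

In types II and III, write the table entry as $\chi^z_\nu=\Theta d_\nu$. Here $\Theta$ is the linear operator on $\hat\Lambda$ given by
$$\Theta f=f[H_+]\,H[mH_+]\qquad\text{or}\qquad\Theta f=f\cdot H\Big[\sum_{l=1}^m(m+1-l)h_l\Big],$$
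respectively. By §4.3, $\Theta$ descends to $\mathcal G$. Therefore $\langle\xi^z_\lambda,\Theta f\rangle=\langle P_\lambda,f\rangle$ for all $f$.

We have $H[f+g]=H[f]H[g]$ and $h_l[\mathbb X+\mathbb Y]=\sum_{i+j=l}h_i[\mathbb X]h_j[\mathbb Y]$. In particular,
$$H_+[\mathbb X+\mathbb Y]=H_+[\mathbb X]+H_+[\mathbb Y]+H_+[\mathbb X]H_+[\mathbb Y].$$
In both types these identities give $(\Theta d_\nu)[\mathbb X+\mathbb Y]=(\Theta\otimes\Theta)F_\nu$. Multiplication is adjoint to $f\mapsto f[\mathbb X+\mathbb Y]$, so
$$\langle\xi^z_\lambda\xi^z_\mu,\Theta d_\nu\rangle=\langle\xi^z_\lambda\otimes\xi^z_\mu,(\Theta\otimes\Theta)F_\nu\rangle=\langle P_\lambda\otimes P_\mu,F_\nu\rangle.\qquad∎$$

*Proof of Corollary C.* The radical of a bilinear form commutes with field extension, so we may assume $k=\bar k$. By Lemma 1, the state space of $n$ circles is $L_\emptyset([n])$. Apply Proposition 2 in type III, with $m=d+1$ and $\lambda=\emptyset$. Since $z=0$, the label of a block is its genus. ∎

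For $d=2$, the dimensions of the state spaces are $1,3,11,46,213,1073,\dots$

**Sources of ideas.** The lowest weight framework is that of [SS1, BV]. For $n=0$ in type III, Lemma 3 is a Gram determinant computation of the kind studied in [KOK, §7]. The use of positively labelled blocks in Lemma 5 was suggested by polarizations in Kirillov's orbit method.

Sam and Snowden [SS2] relate the degenerate partition category to the Hamiltonian Lie algebra. Under that analogy, type V corresponds to Rudakov's theorem [Ru] that tensor modules are irreducible apart from those coming from differential forms. The sign exception in Lemma 8 is familiar from modules over the category of finite sets [WG]. The formulas in Corollary B are analogues of Littlewood's formula for stable Kronecker coefficients and of the generalized Newell–Littlewood rules of [FJKW].
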